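\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\core}[1]{\operatorname{core}(#1)}
\newcommand{\score}[1]{{*}\text{-}\operatorname{core}(#1)}

\begin{document}

\title{General $*$-reductions and the $*$-core of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouli and Vassilev proved that $\ell^*(I)$ general elements of an ideal $I$ generate a minimal $*$-reduction when the ring is an excellent normal local domain with infinite perfect residue field. We prove this, together with the existence of the $*$-spread $\ell^*(I)$, in every Noetherian local ring with infinite residue field that has a weak test element or is $F$-pure. In particular it holds in every excellent local ring with infinite residue field. If moreover the completion has one minimal prime and $\ell^*(I)=\ell(I)$, we show that every reduction of $I$ is a $*$-reduction. Hence the core and the $*$-core agree, with no Cohen--Macaulay or residual hypotheses. Finally, we show that the theorem is false for arbitrary Noetherian local rings. In every positive characteristic there is a normal local domain with algebraically closed residue field in which one $\m$-primary ideal has no general minimal $*$-reduction and another has no $*$-spread.
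\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring with infinite residue field. Northcott and Rees \cite{NR} showed that all minimal reductions of $I$ have the same number of generators, the analytic spread $\ell(I)$. Moreover, $\ell(I)$ general elements of $I$ generate such a reduction. These two facts underlie the study of the core, begun by Rees and Sally \cite{RS} and developed by Corso, Polini and Ulrich \cite{CPU} among others.

Epstein \cite[Theorem~5.1]{Ep1} proved the tight closure analogue of the first fact for excellent analytically irreducible local domains, and so defined the $*$-spread $\ell^*(I)$. Fouli and Vassilev \cite[Theorem~4.5]{FV} proved the analogue of the second for excellent normal local domains with infinite perfect residue field. In such a ring they deduced that the core and the $*$-core of $I$ agree, provided that the ring is Cohen--Macaulay, $\ell^*(I)=\ell(I)=\ell$, and $I$ is $G_\ell$ and weakly $(\ell-1)$-residually $S_2$ \cite[Theorem~4.8]{FV}.

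For excellent normal rings with perfect residue field, all minimal $*$-reductions are described in \cite[Theorem~1.13]{Vr} and \cite[Lemma~3.3]{FVV}; see also \cite{Ep2} and \cite{BE}. These descriptions, like the proof in \cite{FV}, rest on the special tight closure decomposition of Huneke and Vraciu \cite{HV}. That decomposition can fail if the ring is not normal or the residue field is not perfect \cite[Section~4]{Ep1}. Among reducible rings, Ales \cite{Al} has treated the maximal ideal of a Stanley--Reisner ring. We dispense with the decomposition and assume only the following.

\begin{dfn}\label{def}
Let $R$ be a Noetherian ring of characteristic $p>0$. An element $c$ lying in no minimal prime is a \emph{weak Frobenius test element} if there is a power $q_0$ of $p$ such that $cx^{q_0}\in J^{[q_0]}$ for every ideal $J$ and every $x$ in the Frobenius closure of $J$.
\end{dfn}

A weak test element has this property, and in an $F$-pure ring $c=1$ has it. So the definition covers all excellent local rings. It also covers all the rings to which Epstein's Nakayama lemma for tight closure \cite[Proposition~2.1]{Ep1} applies.

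Section~2 collects the facts that we need. In Section~3 we assume that $R$ is local with a weak Frobenius test element, and we describe all $*$-reductions of $I$ by finitely many rank conditions on $I/\m I$ (Theorem~\ref{structure}). Our main result, Theorem~\ref{main}, follows: if the residue field is infinite, then $\ell^*(I)$ exists and $\ell^*(I)$ general elements generate a minimal $*$-reduction. In Section~4 we show that if also $\widehat R$ has one minimal prime, then $\ell^*(I)=\ell(I)$ forces \emph{every} reduction to be a $*$-reduction (Theorem~\ref{allred}). This removes the Cohen--Macaulay, $G_\ell$, residual and perfectness hypotheses from \cite[Theorem~4.8]{FV}.

One would like to have Theorem~\ref{main} for all Noetherian local rings with infinite residue field, as in \cite{NR}. In Section~5 we disprove this, even for $\m$-primary ideals in normal domains with algebraically closed residue field (Theorem~\ref{counter}). Thus normality and perfectness can both be deleted from \cite[Theorem~4.5]{FV}, while excellence can be weakened but not deleted. We also show that tight closure need not be a Nakayama closure (Theorem~\ref{nak}). The examples in Section~6 show that our hypotheses on the minimal primes of $\widehat R$ are needed.

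\section{Background}

Throughout, $(R,\m,k)$ is a Noetherian local ring of characteristic $p>0$, $(T,\n)$ is its completion, and $q$ ranges over the powers $p^e$ with $e\ge1$. We write $R^0$ for the complement of the union of the minimal primes. An element $x$ lies in the \emph{tight closure} $J^*$ if $dx^q\in J^{[q]}$ for some $d\in R^0$ and all large $q$. It lies in the \emph{Frobenius closure} $J^F$ if one can take $d=1$. An element $c\in R^0$ is a \emph{weak test element} if there is a $q_0$ such that $cx^q\in J^{[q]}$ for all $J$, all $x\in J^*$ and all $q\ge q_0$.

\begin{thm}[{\cite[Theorem~6.1]{HH2}}]\label{HH}
An excellent local ring $R$ of characteristic $p$ has a weak test element that is also a weak test element of $T$. In particular $(JT)^*\cap R=J^*$ for every ideal $J$.
\end{thm}

\begin{dfn}[\cite{Ep1}, \cite{FV}]
An ideal $J\subset I$ is a \emph{$*$-reduction} of $I$ if $I\subset J^*$. The intersection of all of these is $\score I$. We say that $I$ \emph{has $*$-spread} $\ell^*(I)=s$ if minimal $*$-reductions exist and each is minimally generated by $s$ elements.
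\end{dfn}

Tight closure is contained in integral closure \cite[Theorem~5.2]{HH1}. So a $*$-reduction is a reduction, and $\core I\subset\score I$, where $\core I$ is the intersection of all reductions. Let $I=(g_1,\dots,g_\mu)$. A property holds for \emph{$s$ general elements} of $I$ if it holds for the elements $\sum_j\xi_{lj}g_j$, $1\le l\le s$, whenever the matrix $(\xi_{lj})$ reduces modulo $\m$ into a fixed dense open subset of $\mathbb A_k^{s\mu}$. We use the next result only in Corollary~\ref{cores}(c), and refer to \cite{CPU} for its terminology.

\begin{thm}[{\cite[Theorem~4.5]{CPU}}]\label{CPU}
Suppose that $R$ is Cohen--Macaulay, $k$ is infinite, and $I$ is $G_\ell$ and weakly $(\ell-1)$-residually $S_2$, where $\ell=\ell(I)$. Then $\core I$ is the intersection of finitely many general minimal reductions of $I$.
\end{thm}

We also need Chevalley's lemma: if $\f b_1\supset\f b_2\supset\cdots$ are ideals of $T$ with intersection $\f b$, then for each $n$ we have $\f b_i\subset\f b+\n^n$ for $i\gg0$.

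Let $Q$ be a prime of $T$. A real valuation of the fraction field of $T/Q$ is \emph{centered} if it is nonnegative on $T/Q$ and positive on $\n/Q$.

\begin{lem}\label{val}
There is a centered valuation of $T/Q$ whose residue field is finite over $k$. For any centered valuation $v$, a sequence $(a_q)$ tends to $0$ in the $\n$-adic topology of $T/Q$ if and only if $v(a_q)\to\infty$. The same holds for limits along an ultrafilter.
\end{lem}

\begin{proof}
The ring $T/Q$ is finite over a power series ring over $k$. Extend a monomial valuation of the latter whose weights are positive and rationally independent. For the second assertion, note that $v(\n^n)\ge nv(\n)$, and apply Chevalley's lemma to the ideals $\{a: v(a)\ge i\}$ of $T/Q$.
\end{proof}

\begin{lem}\label{transfer}
Let $c$ and $q_0$ be as in Definition~\ref{def}. Then $cx^{q_0}\in\f j^{[q_0]}$ for every ideal $\f j$ of $T$ and every $x\in\f j^F$.
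\end{lem}

\begin{proof}
Write $\f j+\n^n=J_nT$ with $J_n\subset R$, and choose $x_n\in R$ congruent to $x$ modulo $\n^n$. By faithful flatness $x_n\in J_n^F$, so $cx_n^{q_0}\in J_n^{[q_0]}$. Hence $cx^{q_0}\in\f j^{[q_0]}+\n^n$ for every $n$, and Krull's intersection theorem applies.
\end{proof}

\section{$*$-Reductions and the existence of the $*$-spread}

In this section and the next, $R$ has a weak Frobenius test element $c$, and $I=(g_1,\dots,g_\mu)$ is a proper ideal. Let
\[
\Sigma=\{Q\in\operatorname{Spec}T: Q\cap R^0=\emptyset\}.
\]
This is a Noetherian space. It contains the minimal primes of $T$, and none of its members contains $c$.

Fix a nonprincipal ultrafilter $\mathcal U$ on the set of powers $q$. Let $\Pi=\prod_qT$, regarded as an $R$-algebra through $r\mapsto(r^q)_q$. Then $J\Pi=\prod_qJ^{[q]}T$ for every ideal $J$ of $R$. For $Q\in\Sigma$ put
\[
\f P_Q=\{(a_q)\in\Pi: a_q\to0\text{ in }T/Q\text{ along }\mathcal U\}.
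\]
By Lemma~\ref{val} this is a prime ideal, and it lies over $\m$. Let $A_Q=\Pi_{\f P_Q}$, with residue field $\kappa_Q\supset k$. The image of a sequence in $A_Q$ depends only on its terms with $q$ large. If $Q\subset Q'$, then $A_Q$ is a localization of $A_{Q'}$.

This construction is modelled on Gabber's construction of big Cohen--Macaulay algebras \cite{Ga} and on the ultra-Frobenius of Schoutens \cite{Sc}. The next lemma extends a form of Aberbach's colon criterion \cite[Proposition~2.4]{Ab}, and the use of Chevalley's lemma is taken from there.

\begin{lem}\label{colon}
Let $J$ be an ideal of $R$, let $x\in R$, and let $Q\in\Sigma$.
\begin{enumerate}[(a)]
\item $x\in JA_Q$ if and only if there is $d\in T\setminus Q$ with $dx^q\in J^{[q]}T$ for all large $q$.
\item If $x\notin JA_Q$, then every sequence $a_q\in J^{[q]}T:x^q$ tends to $0$ in $T/Q$ as $q\to\infty$.
\item $x\in J^*$ if and only if $x\in JA_Q$ for all $Q\in\Sigma$. If $R$ is excellent, it suffices to test the minimal primes of $T$.
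\end{enumerate}
\end{lem}

\begin{proof}
Set $\f b_q=(J^{[q]}T)^F:_Tx^q$ and $\f b=\bigcap_q\f b_q$. If $a\in\f b_{pq}$, then $(ax^q)^p\in(J^{[pq]}T)^F$, so $a\in\f b_q$. Thus the $\f b_q$ decrease. By Lemma~\ref{transfer},
\begin{equation}\label{mult}
cb^{q_0}x^q\in J^{[q]}T\qquad\text{for all }b\in\f b\text{ and all }q>q_0.
\end{equation}
If $\f b\not\subset Q$, then \eqref{mult} provides an element $d$ as in (a). Any such $d$ gives $x\in JA_Q$, since the constant sequence $(d)$ is not in $\f P_Q$. If $\f b\subset Q$, then by Chevalley's lemma every sequence $a_q\in\f b_q$ tends to $0$ in $T/Q$, and therefore $x\notin JA_Q$. This proves (a) and (b). It also shows that $x\in JA_Q$ exactly when $\f b\not\subset Q$.

The forward implication in (c) follows from (a). If $\f b$ lies in no member of $\Sigma$, it meets the multiplicative set $R^0$. Then $x\in J^*$ by \eqref{mult} and faithful flatness. If $\f b$ lies in no minimal prime of $T$, it meets $T^0$, so $x\in(JT)^*$. For excellent $R$ this gives $x\in J^*$ by Theorem~\ref{HH}.
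\end{proof}

Let $V_Q=IA_Q\otimes_{A_Q}\kappa_Q$ and $s_Q=\dim_{\kappa_Q}V_Q$, and let $\lambda_Q\colon I/\m I\to V_Q$ be the natural $k$-linear map. By Lemma~\ref{colon}(c) and Nakayama's lemma over $A_Q$,
\begin{equation}\label{span}
J\subset I\text{ is a $*$-reduction}\iff\lambda_Q(J)\text{ spans }V_Q\text{ for all }Q\in\Sigma.
\end{equation}
The set $\Sigma$ may be infinite. The point of the next lemma is that only finitely many different conditions occur in \eqref{span}. The device of comparing the relations at $q$ and at $pq$ comes from \cite{HV} and \cite[Section~4]{Ep1}.

\begin{lem}\label{alg}
Let $Q\in\Sigma$, and number the $g_j$ so that $\lambda_Q(g_1),\dots,\lambda_Q(g_s)$ is a basis of $V_Q$. There are $d\in T\setminus Q$ and a nonzero $h\in k[X]$ with the following property. If $Q'\in\Sigma$ contains $Q$ and $d\notin Q'$, then $\lambda_{Q'}(g_1),\dots,\lambda_{Q'}(g_s)$ is a basis of $V_{Q'}$, and all coordinates of all $\lambda_{Q'}(g_j)$ in this basis are roots of $h$.
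\end{lem}

\begin{proof}
By Lemma~\ref{colon}(a) there is $d\notin Q$ such that
\begin{equation}\label{rel}
dg_j^q=\sum_{i=1}^sr_{jiq}\,g_i^q\qquad(r_{jiq}\in T)
\end{equation}
for all $j$ and all large $q$. So $g_1,\dots,g_s$ generate $IA_{Q'}$. They do so minimally, because they minimally generate its localization $IA_Q$. The coordinates of $\lambda_{Q'}(g_j)$ are the residues of the fractions $(r_{jiq})_q/(d)$. It suffices to find a polynomial for one pair $(j,i)$, so write $r_q=r_{jiq}$.

Compare the $p$th power of \eqref{rel} with $d^{p-1}$ times \eqref{rel} at $pq$. This gives
\[
r_q^p-d^{p-1}r_{pq}\in(g_1,\dots,\widehat{g_i},\dots,g_s)^{[pq]}T:g_i^{pq}.
\]
By Lemma~\ref{colon}(b) these elements tend to $0$ in $T/Q$. Take a centered valuation $v$ of $T/Q$ with residue field finite over $k$, and put $\rho_q=r_q/d$ in the fraction field of $T/Q$. Then $\delta_q=v(\rho_{pq}-\rho_q^p)$ tends to $\infty$. Choose $q_1$ with $\delta_q>0$ for $q\ge q_1$.

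If $v(\rho_q)<0$ for some $q\ge q_1$, then $v(\rho_{qq'})=q'v(\rho_q)$ for all $q'$. This contradicts $v(\rho_{qq'})\ge-v(d)$. So for $q\ge q_1$ the $\rho_q$ have residues, and each residue is the $p$th power of the previous one. Hence there is $\beta$, algebraic over $k$, such that $\rho_q$ has residue $\beta^q$ for all $q\ge q_1$.

Let $h$ be the minimal polynomial of $\beta$. Lift it to $\sum_{l=0}^na_lX^l\in R[X]$, and set $\eta_q=\sum_la_l^q\rho_q^l$. For $q\ge q_1$ the residue of $\eta_q$ is $h(\beta)^q=0$, and $v(\eta_{pq}-\eta_q^p)\ge\delta_q$. Thus
\[
v(\eta_q)>0\qquad\text{and}\qquad v(\eta_{pq})\ge\min\{pv(\eta_q),\delta_q\},
\]
which forces $v(\eta_q)\to\infty$. By Lemma~\ref{val} the sequence $\sum_la_l^qr_q^ld^{n-l}$ tends to $0$ in $T/Q$, and hence in $T/Q'$. This says that the residue of $(r_q)/(d)$ in $\kappa_{Q'}$ is a root of $h$.
\end{proof}

\begin{thm}\label{structure}
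Let $(R,\m,k)$ be a Noetherian local ring with a weak Frobenius test element, and let $I$ be a proper ideal. There are finitely many $k$-linear maps
\[
\lambda_i\colon I/\m I\longrightarrow\overline k^{\,s_i},\qquad 1\le i\le b,
\]
such that an ideal $J\subset I$ is a $*$-reduction of $I$ if and only if $\lambda_i(J)$ spans $\overline k^{\,s_i}$ over $\overline k$ for every $i$. If $R$ is excellent, one can take $b$ to be the number of minimal primes of $\widehat R$.
\end{thm}

\begin{proof}
Lemma~\ref{alg} attaches to each $Q\in\Sigma$ a nonempty open subset of the closure of $Q$ in $\Sigma$. By Noetherian induction, finitely many of these subsets cover $\Sigma$. So there is a single nonzero $h\in k[X]$ such that, for every $Q\in\Sigma$, the coordinates of the $\lambda_Q(g_j)$ in a suitable basis are roots of $h$.

Embed the field generated over $k$ by these coordinates in $\overline k$. This does not change ranks, so it replaces $\lambda_Q$ by a map to $\overline k^{\,s_Q}$ that imposes the same spanning condition. Only finitely many maps arise, since $s_Q\le\mu$ and $h$ has finitely many roots. Now apply \eqref{span}. If $R$ is excellent, only the minimal primes of $T$ are needed, by Lemma~\ref{colon}(c).
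\end{proof}

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$ with infinite residue field. Assume that $R$ has a weak Frobenius test element; for instance, $R$ may be excellent, or $F$-pure, or have a weak test element. Then every proper ideal $I$ has $*$-spread, and $\ell^*(I)$ general elements of $I$ generate a minimal $*$-reduction.

More precisely, let $s=\ell^*(I)$. There is a dense open set $U\subset\mathbb A_k^{s\mu}$ such that the elements $\sum_j\xi_{lj}g_j$, $1\le l\le s$, generate a minimal $*$-reduction if and only if $(\overline{\xi_{lj}})\in U$.
\end{thm}

\begin{proof}
Take the maps $\lambda_i$ of Theorem~\ref{structure}, and let $s=\max s_i$. The image in $I/\m I$ of any $*$-reduction has dimension at least $s$. Hence a $*$-reduction $J$ with $s$ generators is minimal: any $*$-reduction inside $J$ surjects onto $J/\m J$.

Now let $J$ be any $*$-reduction. We choose $a_1,\dots,a_s\in J$ successively so that $\lambda_i(a_1),\dots,\lambda_i(a_{s_i})$ are independent over $\overline k$ for every $i$. At step $l$, each $i$ with $s_i\ge l$ excludes one proper $k$-subspace of $J/\m J$. A $k$-vector space is not a union of $b$ proper subspaces when $b\le|k|$, so the choice is possible. Then $(a_1,\dots,a_s)\subset J$ is a $*$-reduction. Thus the minimal $*$-reductions are exactly the $s$-generated ones, and $\ell^*(I)=s$.

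Finally, the $i$th spanning condition says that one of finitely many polynomials in the $\overline{\xi_{lj}}$, with coefficients in $\overline k$, does not vanish. Expanding the coefficients in a $k$-basis of $\overline k$ shows that this is an open condition over $k$. Let $U$ be the intersection of these $b$ open sets. It is nonempty by the previous paragraph, hence dense.
\end{proof}

The first two paragraphs of the proof use only that $b\le|k|$. This gives an extension of \cite[Theorem~5.1]{Ep1} that includes finite residue fields. Its bound is optimal by Example~\ref{finite}.

\begin{cor}\label{branches}
If $R$ is excellent and $\widehat R$ has at most $|k|$ minimal primes, then every proper ideal of $R$ has $*$-spread.
\end{cor}

\section{When every reduction is a $*$-reduction}

We now compare the spaces $V_Q$ with the special fiber ring $\mathcal F(I)=\bigoplus_nI^n/\m I^n$, whose dimension is $\ell(I)$.

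\begin{thm}\label{allred}
Let $R$ be as in Theorem~\ref{main}, and let $I$ be a proper ideal. Suppose that $\ell(I\widehat R/P)\ge\ell^*(I)$ for every minimal prime $P$ of $\widehat R$. Then every reduction of $I$ is a $*$-reduction, and so $\core I=\score I$.
\end{thm}

\begin{proof}
Let $s=\ell^*(I)$ and $k[X]=k[X_1,\dots,X_\mu]$. For $Q\in\Sigma$ let $\f z_Q$ be the kernel of the map $k[X]\to\operatorname{Sym}_{\kappa_Q}V_Q$ with $X_j\mapsto\lambda_Q(g_j)$. It is a homogeneous prime. By Lemma~\ref{alg} the image lies between $k[Y_1,\dots,Y_{s_Q}]$ and $k'[Y_1,\dots,Y_{s_Q}]$ for a finite extension $k'$ of $k$. So $\dim k[X]/\f z_Q=s_Q$.

Fix $Q\in\Sigma$ and a minimal prime $P\subset Q$. Put $C=T/P$, and let $\f f$ be the kernel of $k[X]\to\mathcal F(IC)$.

We claim that $\f z_P\subset\sqrt{\f f}$. Let $\Phi\in R[X]$ be a form of degree $n\ge1$ that reduces to an element of $\f z_P$. Then $\Phi(g)\in\f P_PI^nA_P$. So there are sequences $(a_q)\notin\f P_P$ and $(\epsilon_{\alpha q})_q\in\f P_P$ with
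\begin{equation}\label{special}
a_q\Phi(g)^q=\sum_{|\alpha|=n}\epsilon_{\alpha q}(g^\alpha)^q .
\end{equation}
Suppose that the image of $\Phi$ in $\mathcal F(IC)$ is not nilpotent. Then the blowup of $IC$ has a point over the closed point at whose local ring $\mathcal O$ we have $\Phi(g)\mathcal O=I^n\mathcal O\ne0$. The Noetherian local domain $\mathcal O$ is dominated by a discrete valuation ring of its fraction field. This gives a centered valuation $v$ of $C$ with $v(\Phi(g))=nv(I)<\infty$. By \eqref{special} we get $v(a_q)\ge\min_\alpha v(\epsilon_{\alpha q})$. Then $(a_q)\in\f P_P$ by Lemma~\ref{val}, a contradiction. This proves the claim.

Since $A_P$ is a localization of $A_Q$, and $IA_Q$ is generated by a minimal $*$-reduction, we obtain
\[
s\le\ell(IC)=\dim k[X]/\f f\le s_P\le s_Q\le s .
\]
Equality holds throughout. As $\f z_P$ is prime, it follows that $\f z_P=\sqrt{\f f}$.

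Next we show that $\f z_P\subset\f z_Q$. Say $g_1,\dots,g_s$ minimally generate $IA_Q$, and write $g_j=\sum_i\rho_{ji}g_i$ with $\rho_{ji}\in A_Q$. Since $s_P=s$, the same elements minimally generate $IA_P$. A form $\Phi\in R[X]$ therefore reduces into $\f z_P$ exactly when the coefficients of
\[
\Phi\Bigl(\sum_i\rho_{1i}Y_i,\dots,\sum_i\rho_{\mu i}Y_i\Bigr)\in A_Q[Y_1,\dots,Y_s]
\]
lie in $\f P_PA_Q$. In that case they lie in the maximal ideal of $A_Q$, so $\Phi$ reduces into $\f z_Q$.

Now let $J$ be a reduction of $I$, and represent its generators by linear forms in $k[X]$. Together with $\f f$, these forms generate an ideal containing a power of every $X_j$. Since $\f f\subset\f z_Q$, the ideal of $\operatorname{Sym}V_Q$ generated by $\lambda_Q(J)$ contains a power of every $\lambda_Q(g_j)$. That ideal is generated by linear forms, so it is prime. Hence $\lambda_Q(J)$ spans $V_Q$. As $Q$ was arbitrary, $J$ is a $*$-reduction by \eqref{span}.
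\end{proof}

\begin{cor}\label{cores}
Let $R$ be as in Theorem~\ref{main}. Then $\core I=\score I$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\widehat R$ has one minimal prime and $\ell^*(I)=\ell(I)$. The first condition holds whenever $R$ is excellent and normal.
\item $\widehat R$ is equidimensional and $\ell^*(I)=\operatorname{ht}I$.
\item $R$ is Cohen--Macaulay, $\ell^*(I)=\ell(I)=\ell$, and $I$ is $G_\ell$ and weakly $(\ell-1)$-residually $S_2$.
\end{enumerate}
In cases (a) and (b), every reduction of $I$ is a $*$-reduction.
\end{cor}

\begin{proof}
In (a) the minimal prime $P$ is nilpotent, so $\ell(IT/P)=\ell(I)$. In (b) the ring $T$ is catenary and equidimensional, so $\ell(IT/P)\ge\operatorname{ht}(IT/P)\ge\operatorname{ht}I$ for every minimal prime $P$. Theorem~\ref{allred} applies in both cases. In (c) we argue as in \cite{FV}. The core is an intersection of general minimal reductions by Theorem~\ref{CPU}, and these are $*$-reductions by Theorem~\ref{main}.
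\end{proof}

In a Gorenstein ring there is a converse. The following criterion contains \cite[Corollary~4.7]{FV} for excellent rings.

\begin{cor}
Let $R$ be as in Theorem~\ref{main} and Gorenstein, and let $I$ be $\m$-primary. Then $\core I=\score I$ if and only if $\ell^*(I)=\dim R$.
\end{cor}

\begin{proof}
One direction is Corollary~\ref{cores}(b). Suppose that $\ell^*(I)>\dim R$. Then each $*$-reduction $K$ properly contains a minimal reduction $J$ of $I$, which is a parameter ideal. As $R/J$ has simple socle, $K\supset J:\m\supset\core I:\m$. Hence $\score I\supset\core I:\m$. Every minimal reduction has colength $e(I)$, so $\core I$ contains $\m^{e(I)}$. Therefore $\core I:\m\ne\core I$.
\end{proof}

\section{$*$-Reductions in rings without test elements}

In this section $k=\overline{\mathbb F}_p$. We first construct a complete local ring $T$ in which certain colon ideals of Frobenius powers oscillate with $q$. We then find a normal domain $R$ with completion $T$. We make no attempt to keep the numbers small.

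Set $n_1=1$ and $q_1=p$. Given $n_{j-1}$ and $q_{j-1}$, use the Chinese remainder theorem to choose $n_j>n_{j-1}$ that is congruent to $n_{j-1}$ modulo $q_{j-1}$ and divisible by every integer in $[1,j]$ prime to $p$. Then choose a power $q_j$ of $p$ with $q_j>q_{j-1}$ and $q_j>jn_j$. Let $\nu=\lim n_j\in\mathbb Z_p$, and let $\nu_q\in[0,q)$ be its residue modulo $q$. Then:
\begin{itemize}
\item every $\nu_q$ is prime to $p$, and $\nu_{q_j}=n_j$;
\item each $\zeta\in k^\times$ satisfies $\zeta^{n_j}=1$ for all large $j$.
\end{itemize}

Let $D=k[[u,x,y,z,t]]$ and fix $\omega_1,\omega_2\in D$. For $d\in D$ consider the following seven equations in unknown polynomials $h_1,\dots,h_6\in D[X,Y]$ of total degree at most $q$:
\begin{equation}\label{sys}
\begin{aligned}
h_i(X,Y)-h_{i+1}(X,Y)&=0&&(i=1,4),\\
h_i(0,Y)&=0&&(i=1,4),\\
h_i\bigl((1+u)^\nu X,Y\bigr)-h_{i+1}\bigl(X,(1+u)Y\bigr)+u^qh_{i+2}(X,Y)&=0&&(i=1,4),\\
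h_1(z,1)-h_2(t,\omega_1)+h_4(z,1)-h_5(t,\omega_2)&=d.
\end{aligned}
\end{equation}
Put $\f e_j=(u,\ t^j,\ z-t\omega_1^{n_j},\ z-t\omega_2^{n_j})\subset D$.

\begin{lem}\label{system}
\begin{enumerate}[(a)]
\item For every $q$, the system \eqref{sys} is solvable for $d=z-t\omega_1^{\nu_q}$ and for $d=z-t\omega_2^{\nu_q}$.
\item Let $q=q_j$, and let $\f d\subset D$ be generated by powers, with exponents at least $q$, of some of the five variables. If \eqref{sys} is solvable modulo $\f d$, then $d\in\f d+\f e_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For a nonzero $\gamma\in\mathbb Z_p$ of valuation $e$, the series $(1+u)^\gamma-1$ is a unit times $u^{p^e}$.

(a) Take $h_1=h_2=XY^{\nu_q}$ and $h_4=h_5=h_6=0$. Since $u^q$ divides $(1+u)^\nu-(1+u)^{\nu_q}$, we can solve for $h_3$. This gives the first value of $d$, and the second is symmetric.

(b) Write $h_1=\sum h_{\alpha\beta}X^\alpha Y^\beta$. Modulo $\f d$ we have $h_2\equiv h_1$ and $h_{0\beta}\equiv0$. Moreover
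\[
h_{\alpha\beta}\bigl((1+u)^{\alpha\nu}-(1+u)^\beta\bigr)\in\f d+(u^q).
\]
So $h_{\alpha\beta}\in\f d+(u)$ unless $\alpha\ge1$ and $\beta\equiv\alpha n_j\pmod q$. Consider one of these remaining terms. It has $\beta<q$, and it contributes a multiple of $z^\alpha-t^\alpha\omega_1^\beta$ to $d$. If $\alpha<j$, then $\alpha n_j<q$, so $\beta=\alpha n_j$ and the contribution is divisible by $z-t\omega_1^{n_j}$. If $\alpha\ge j$, both $z^\alpha$ and $t^\alpha$ lie in $\f e_j$. The same argument applies to $h_4$ and $h_5$.
\end{proof}

We now turn \eqref{sys} into a question of ideal membership. Number the equations $l=1,\dots,7$, with the one involving $d$ last. The left side of the $l$th equation has the form
\[
\sum_{i=1}^6a_{li}^q\,h_i(\sigma_{li},\tau_{li}),
\]
where $a_{li}\in\{0,\pm1,u\}$ and $\sigma_{li},\tau_{li}\in D[X,Y]$ do not depend on $q$. We take $\sigma_{li}=\tau_{li}=0$ when $a_{li}=0$. Let $S=D[X_i,Y_i,W_i:1\le i\le6]$, and let $P_l$ be the kernel of the $D$-algebra map
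\[
\phi_l\colon S\to D[X,Y,W_1,\dots,W_6],\qquad X_i\mapsto\sigma_{li}W_i,\quad Y_i\mapsto\tau_{li}W_i,\quad W_i\mapsto W_i .
\]
Define
\[
G=\frac{S[Z_1,\dots,Z_7]}{\sum_lP_lZ_l+(Z_lZ_{l'}:l\ne l')}=S\oplus\bigoplus_{l=1}^7\bigoplus_{n\ge1}(S/P_l)Z_l^n .
\]
Grade $G$ by $\mathbb N^7$, with $X_i,Y_i,W_i$ of degree $e_i$ and every $Z_l$ of degree $e_7$. Thus $G_0=D$. Let $(T,\n)$ be the completion of $G$ at its homogeneous maximal ideal, so that $T=\prod_\gamma G_\gamma$. We write $\kappa_0\in D$ for the degree zero component of $\kappa\in T$, and $T_+$ for the kernel of $\kappa\mapsto\kappa_0$. Set
\[
f_i=\Bigl(\sum_la_{li}Z_l\Bigr)\prod_{i'\ne i}W_{i'}\quad(1\le i\le6),\qquad w=Z_7W_1\cdots W_6 .
\]
Then $\deg w=\mathbf 1=(1,\dots,1)$ and $\deg f_i=\mathbf 1-e_i$.

\begin{lem}\label{realize}
\begin{enumerate}[(a)]
\item $(z-t\omega_i^{\nu_q})w^q\in(f_1,\dots,f_6)^{[q]}$ for $i=1,2$ and all $q$.
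\item Let $q=q_j$ and $\f d$ be as in Lemma~\ref{system}(b). If $\kappa w^q\in(f_1,\dots,f_6)^{[q]}+\f dT$, then $\kappa_0\in\f d+\f e_j$.
\item $T$ is reduced. If a prime $\f q$ of $T$ meets $D\setminus\{0\}$ and $\operatorname{depth}T_{\f q}\le1$, then $T_{\f q}$ is a discrete valuation ring.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $G$ of degree $qe_i$, $i\le6$, are the $\kappa_i=W_i^qh_i(X_i/W_i,Y_i/W_i)$ with $\deg h_i\le q$. For $d\in D$, the element $\sum_i\kappa_if_i^q-dw^q$ lies in $\bigoplus_l(S/P_l)Z_l^q$. The map $\phi_l$ is injective on $S/P_l$. It sends the coefficient of $Z_l^q$ to $(W_1\cdots W_6)^q$ times the difference of the two sides of the $l$th equation. So (a) follows from Lemma~\ref{system}(a). Part (b) follows from Lemma~\ref{system}(b) on taking components of degree $q\mathbf 1$.

For (c), note that $1+u$ and $(1+u)^\nu$ are units, and that $\sigma_{7i},\tau_{7i}\in D$. Hence each $S/P_l\cong\phi_l(S)$ is a $D$-algebra generated by monomials. In particular $G$ is free over $D$. Let $\theta$ be zero or a prime element of $D$. Then $G/\theta G$ embeds in the product of the domains $S/\theta S$ and $(S/(P_l,\theta))[Z_l]$, so it is reduced. Looking at terms of lowest total degree shows that $T/\theta T$ is reduced.

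Since $D$ is factorial, a prime $\f q$ as in (c) contains a prime element $\theta$ of $D$, and $\theta$ is a nonzerodivisor of $T$. Then $T_{\f q}/\theta T_{\f q}$ is reduced of depth zero, hence a field.
\end{proof}

The next construction follows the method of Heitmann \cite{He}, with control of the generic formal fiber as in Loepp's work \cite{Lo}. Non-excellent rings were used by Loepp and Rotthaus \cite{LR} to show that tight closure need not commute with completion.

\begin{prop}\label{subring}
Let $\mathcal Q$ be a countable set of nonmaximal primes of $T$. Let $\f c_1,\dots,\f c_r$ be ideals of $T$, each meeting $D\setminus\{0\}$ and contained in no member of $\mathcal Q$. Then there is a normal Noetherian local domain $R\subset T$ with completion $T$, such that $R\cap Q=0$ for all $Q\in\mathcal Q$ and each $\f c_i$ is extended from $R$.
\end{prop}

\begin{proof}
Since $T$ is complete and reduced, $T_b$ is regular for some nonzerodivisor $b$. A prime $\f q$ with $T_{\f q}$ singular of depth one is associated to $bT$, so there are finitely many such primes. Add them, and the minimal primes of $T$, to $\mathcal Q$. By Lemma~\ref{realize}(c) the new primes do not meet $D\setminus\{0\}$, so the hypotheses persist.

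Call a countable $k$-subalgebra $B\subset T$ \emph{good} if $B\cap Q=0$ for all $Q\in\mathcal Q$. Such a $B$ is a domain whose nonzero elements are nonzerodivisors of $T$. The field $k$ is good. We use the following fact.

\smallskip
$(\dagger)$ If $B$ is good, $g\in T$, and the ideal $\f c$ lies in no member of $\mathcal Q$, then $B[g+\epsilon]$ is good for some $\epsilon\in\f c$.
\smallskip

Indeed, it suffices that $g+\epsilon$ be transcendental over $B$ modulo each $Q$. Only countably many elements of $T/Q$ are algebraic over $B$. So we must avoid countably many cosets in $\f c$ of the subgroups $Q\cap\f c$. These cosets are closed. They have empty interior because $\n^n\f c\not\subset Q$ for every $n$. Baire's theorem, applied to the complete metric space $\f c$, proves $(\dagger)$.

By $(\dagger)$ we can alter the generators of each $\f c_i$, one at a time, by elements of $\n\f c_i$, and do likewise for $\n$. By Nakayama's lemma we obtain a good ring containing generators of $\n$ and of every $\f c_i$.

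Suppose next that $B$ is good and $a=\sum_{i=1}^nt_ib_i$, with $a,b_i\in B$, $b_n\ne0$ and $t_i\in T$. Applying $(\dagger)$ repeatedly with $\f c=b_nT$, choose $t_i'=t_i+b_n\epsilon_i$ for $i<n$ so that $B'=B[t_1',\dots,t_{n-1}']$ is good. Put $t_n'=t_n-\sum_{i<n}b_i\epsilon_i$. Then $a=\sum t_i'b_i$. The ring $B'[t_n']$ is good, because each of its elements is multiplied into $B'$ by a power of $b_n$.

A good ring has only countably many tuples $(a,b_1,\dots,b_n)$. Treating them all, and then iterating and taking the union, we reach a good ring $R$ with $\f aT\cap R=\f a$ for every finitely generated ideal $\f a$. This property makes $R$ Noetherian, and local with maximal ideal $\m=\n\cap R$. Since $R$ contains $k$ and generators of $\n$, the maps $R/\m^n\to T/\n^n$ are bijective. So $\widehat R=T$.

Finally let $\f p$ be a prime of $R$ with $\operatorname{depth}R_{\f p}=1$, and let $\f q$ be minimal over $\f pT$. By flatness $\operatorname{depth}T_{\f q}=1$. Also $\f q\notin\mathcal Q$, since $\f p\ne0$. Hence $T_{\f q}$ is regular, and so is $R_{\f p}$. By Serre's criterion $R$ is normal.
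\end{proof}

Now take $\omega_1=x$ and $\omega_2=y$. Let $L$ be the $\n$-primary ideal generated by the following $36$ elements $\gamma_1,\dots,\gamma_{36}$:
\begin{itemize}
\item the six elements $f_i$;
\item the cubes of $u,x,y,z,t$;
\item the squares of the $25$ variables $X_i,Y_i,W_i,Z_l$.
\end{itemize}
For $n=1,2$ let $\f i_n=L+(x,y)^nw$. For $\zeta\in k^\times$ let $Q_\zeta=(u,x-\zeta y)T+T_+$, and define
\[
\lambda_\zeta\colon k^{36}\oplus k[x,y]_n\to k^{37},\qquad(v,\psi)\mapsto(v,\psi(\zeta,1)).
\]

\begin{lem}\label{key}
\begin{enumerate}[(a)]
\item The map $(v,\psi)\mapsto\sum v_i\gamma_i+\psi w$ identifies $k^{36}\oplus k[x,y]_n$ with $\f i_n/\n\f i_n$.
\item Let $\f k\subset\f i_n$ be an ideal with $\lambda_\zeta(\f k)\ne k^{37}$. If $d\in T$ and $d\,\f i_n^{[q]}\subset\f k^{[q]}$ for all large $q$, then $d\in Q_\zeta$.
\item Let $H\subset k[x,y]_n$ be a subspace whose members have no common zero $(\zeta,1)$ with $\zeta\in k^\times$. Then $z\,\f i_n^{[q]}\subset(L+HwT)^{[q]}$ for all $q$.
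\end{enumerate}
\end{lem}

\begin{proof}
Fix $\zeta$, take $j$ with $\zeta^{n_j}=1$, and let $q=q_j$. Let $\pi'\colon T\to k[[y,t]]$ be the continuous map that kills $T_+$ and $u$, fixes $y$ and $t$, and sends $x\mapsto\zeta y$ and $z\mapsto ty^{n_j}$. Let $\pi$ be the induced map onto $E=k[[y,t]]/(y^q,t^j)$. Then $\pi'(\f e_j)=(t^j)$ and $\pi(\n^{[q]})=0$.

We claim that any relation
\begin{equation}\label{relation}
\sum_i\kappa_i\gamma_i^q+\kappa w^q=0
\end{equation}
in $T$ has $\pi(\kappa_i)=0$ for all $i$, and $\pi'(\kappa)\in(y^{3q},t^j)$. Put $\f d=(u,x,y,z,t)^{[3q]}\subset D$. We examine four kinds of homogeneous components of \eqref{relation}.
\begin{itemize}
\item Degree $0$ gives a relation on the regular sequence generating $\f d$. So $(\kappa_i)_0\in\f d$ when $\gamma_i$ is a cube.
\item In degree $2qe_m$, only the cubes and the squares of degree $2e_m$ contribute. The $q$th powers of those squares are part of a $D$-basis of $G_{2qe_m}$. So $(\kappa_i)_0\in\f d$ when $\gamma_i$ is a square.
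\item In degree $q(\mathbf 1-e_m)$ with $m\le6$, only the cubes and $\gamma_i=f_m$ contribute. Applying $\phi_l$ to the coefficient of $Z_l^q$ gives $(\kappa_i)_0a_{lm}^q\in\f d$. Some $a_{lm}$ is $\pm1$ or $u$, so $(\kappa_i)_0\in\f d:u^q\subset\n^{[q]}$.
\item In degree $q\mathbf 1$ the squares do not contribute. Lemma~\ref{realize}(b) gives $\kappa_0\in\f d+\f e_j$.
\end{itemize}
This proves the claim.

Suppose that $\kappa=\sum_m\kappa_m'(x^my^{n-m})^q$ in \eqref{relation}. Then $\pi'(\kappa)=y^{nq}\sum_m\pi'(\kappa_m')\zeta^{mq}$. As $n\le2$, the claim gives $\sum_m\pi(\kappa_m')\zeta^{mq}=0$. We therefore have a well-defined $T$-linear surjection
\[
\Lambda\colon\f i_n^{[q]}\to E^{37}
\]
that sends $\gamma_i^q$ to the $i$th basis vector, and $(x^my^{n-m}w)^q$ to $\zeta^{mq}$ times the last one. It kills $(\n\f i_n)^{[q]}$. If $a\equiv\sum v_i\gamma_i+\psi w$ modulo $\n\f i_n$, then $\Lambda(a^q)$ is the coordinatewise $q$th power of $\lambda_\zeta(v,\psi)$.

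(a) The map is onto. By what we have just shown, its kernel is killed by every $\lambda_\zeta$, so it is zero.

(b) The vectors $\Lambda(a^q)$ with $a\in\f k$ lie in a hyperplane of $k^{37}$. So $E^{37}/\Lambda(\f k^{[q]})$ maps onto $E$. Hence $\pi(d)=0$ for all large $j$.

Suppose that the image of $d$ in $T/Q_\zeta=k[[y]][[z,t]]$ is nonzero. Let $\sum_{i=0}^ec_i(y)z^it^{e-i}$ be its initial form in $z$ and $t$, and let $i_0$ be least with $c_{i_0}\ne0$. The coefficient of $t^e$ in $\pi'(d)$ is $\sum_ic_i(y)y^{in_j}$. If $j>e$ and $n_j>\operatorname{ord}c_{i_0}$, this series has order
\[
\operatorname{ord}c_{i_0}+i_0n_j<(e+1)n_j\le jn_j<q_j .
\]
So $\pi(d)\ne0$ for large $j$, a contradiction.

(c) Let $q$ be arbitrary, let $N=\nu_q$, and let $\psi\in k[x,y]_n$. For each $N$th root of unity $\zeta$, choose $\psi_\zeta\in H$ with $\psi_\zeta(\zeta,1)=\psi(\zeta,1)$. Choose also a form $\epsilon_\zeta$ of degree $N$ that is $1$ at $(\zeta,1)$ and $0$ at $(\zeta',1)$ for the other $N$th roots of unity $\zeta'$. Since $N$ is prime to $p$, the form $y^N\psi^q-\sum_\zeta\epsilon_\zeta\psi_\zeta^q$ is divisible by $x^N-y^N$. By Lemma~\ref{realize}(a), both $z-ty^N$ and $t(x^N-y^N)$ multiply $w^q$ into $L^{[q]}$. Hence
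\[
z(\psi w)^q\equiv ty^N(\psi w)^q\equiv\sum_\zeta t\epsilon_\zeta(\psi_\zeta w)^q\pmod{L^{[q]}}.\qedhere
\]
\end{proof}

\begin{thm}\label{counter}
For every prime $p$ there is a normal Noetherian local domain $(R,\m)$ of characteristic $p$, with residue field $\overline{\mathbb F}_p$, containing $\m$-primary ideals $I_1$ and $I_2$ with the following properties.
\begin{enumerate}[(a)]
\item $I_1$ has $*$-spread $37$ and $\mu(I_1)=38$, but $37$ general elements of $I_1$ never generate a $*$-reduction.
\item $I_2$ has a minimal $*$-reduction with $37$ minimal generators and another with $38$. So $I_2$ has no $*$-spread.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{subring} with $\mathcal Q=\{Q_\zeta:\zeta\in k^\times\}$ and $\f c_1=zT$. The $\m$-primary ideals of $R$ correspond bijectively to the $\n$-primary ideals of $T$. Put $I_n=\f i_n\cap R$, and identify $I_n/\m I_n$ with $\f i_n/\n\f i_n$.

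Since $R\cap Q_\zeta=0$, Lemma~\ref{key}(b) shows that every $*$-reduction $K$ of $I_n$ satisfies
\begin{equation}\label{onto}
\lambda_\zeta(K)=k^{37}\qquad\text{for all }\zeta\in k^\times .
\end{equation}
In particular, a $*$-reduction with $37$ generators is minimal. Since $R\cap zT\ne0$, the ideal $K_H=(L+HwT)\cap R$ is a $*$-reduction of $I_n$ for every $H$ as in Lemma~\ref{key}(c). It has $36+\dim H$ minimal generators. Taking $H=ky^n$ gives a minimal $*$-reduction of $I_n$ with $37$ generators.

(a) We have $\mu(I_1)=38$ by Lemma~\ref{key}(a). Let $K$ be any minimal $*$-reduction of $I_1$. Then $K\ne I_1$, so by \eqref{onto} its image in $I_1/\m I_1$ is a hyperplane. Choose $K'\subset K$ with $37$ generators and the same image. Then $I_1\subset(K'+\m I_1)^*$, and by iteration $I_1\subset(K'+\m^eI_1)^*$ for every $e$. Also $K'+\m I_1$ is a reduction of $I_1$, so $K'$ is a reduction and is $\m$-primary. Taking $e$ large gives $I_1\subset(K')^*$. So $K=K'$, and $\ell^*(I_1)=37$.

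Now $37$ general elements span a hyperplane of $I_1/\m I_1$ that contains neither $xw$ nor $yw$. This hyperplane meets the plane spanned by $xw$ and $yw$, so it contains $(x-\zeta y)w$ for some $\zeta\in k^\times$. That vector is killed by $\lambda_\zeta$. Hence \eqref{onto} fails.

(b) Fix $\theta\in k\setminus\{0,1\}$, and let
\[
H=\{\alpha_0x^2+\alpha_1xy+\alpha_2y^2:\ \alpha_0+\alpha_1+\theta\alpha_2=0\}.
\]
No vector $(\zeta^2,\zeta,1)$ is proportional to $(1,1,\theta)$. So $K_H$ is a $*$-reduction of $I_2$ with $38$ minimal generators. The image of a strictly smaller ideal lies in a hyperplane of $k^{36}\oplus H$, and this hyperplane contains some $(0,\psi)$ with $\psi\ne0$. As $H$ contains no monomial, $\psi(\zeta,1)=0$ for some $\zeta\in k^\times$. Then $\lambda_\zeta$ is not surjective on the hyperplane, and \eqref{onto} fails. So $K_H$ is minimal.
\end{proof}

A second choice of $\omega_1$ and $\omega_2$ shows that the test element hypothesis cannot be deleted from \cite[Proposition~2.1]{Ep1} either.

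\begin{thm}\label{nak}
For every prime $p$ there is a normal Noetherian local domain $(R,\m)$ of characteristic $p$ with ideals $J\subset I\subset(J+\m I)^*$ such that $I\not\subset J^*$.
\end{thm}

\begin{proof}
Form $T$ with $\omega_1=\omega_2=1+x$. Let $c=z-t(1+x)^\nu$, $\f j=(f_1,\dots,f_6,t)$, $\f i=\f j+wT$ and $Q=uT+T_+$. Apply Proposition~\ref{subring} to $\mathcal Q=\{Q\}$ and the ideals $cT$, $\f j$, $\f i$. Put $J=\f j\cap R$ and $I=\f i\cap R$.

We have $c\equiv z-t(1+x)^{\nu_q}\pmod{x^q}$. So Lemma~\ref{realize}(a) gives $c\,\f i^{[q]}\subset(\f j+xwT)^{[q]}$ for all $q$. Since $R\cap cT\ne0$, it follows that $I\subset(J+\m I)^*$.

Suppose that $0\ne d\in R$ and $dw^q\in\f j^{[q]}$ for all large $q$. Lemma~\ref{realize}(b), with $\f d=(t^{q_j})$, gives $d_0\in\f e_j$ for all large $j$. The image of $d$ in $T/Q=k[[x,y]][[z,t]]$ is nonzero. Let $\delta(z,t)$ be its initial form. Then $\delta\bigl((1+x)^{n_j},1\bigr)=0$ for all large $j$. This is impossible, because the elements $(1+x)^{n_j}$ are distinct. Hence $I\not\subset J^*$.
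\end{proof}

\section{Examples}

In both examples the quotients by the minimal primes are regular. Tight closure can be tested modulo the minimal primes, and ideals of regular rings are tightly closed \cite{HH1}. So $J\subset I$ is a $*$-reduction exactly when $J$ and $I$ agree modulo each minimal prime.

The first example shows that the bound in Corollary~\ref{branches} is optimal for every finite field. The number of branches plays a similar role for ordinary reductions in the work of Fouli and Olberding \cite{FO}.

\begin{exm}\label{finite}
Let $k$ be finite, let $b=|k|+1$, and let
\[
R=k[[x_1,\dots,x_b]]/(x_ix_j:i\ne j).
\]
The ideal $(x_1+\dots+x_b)$ is a minimal $*$-reduction of $\m$. List the points of $\mathbb P^1(k)$ as $(\alpha_i:\beta_i)$, $1\le i\le b$. Then $K=(\sum\alpha_ix_i,\sum\beta_ix_i)$ is also a $*$-reduction of $\m$. Every $k$-linear combination of its two generators omits some $x_i$, so no smaller ideal is a $*$-reduction. Thus $\m$ has no $*$-spread.
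\end{exm}

The second example shows that the hypothesis on $\widehat R$ cannot be deleted from Corollary~\ref{cores}(a), even for a complete reduced hypersurface.

\begin{exm}
Let $k$ be infinite, let $R=k[[x,y,z,w]]/(zw)$, and let
\[
I=z(x,y,z)+w(x,y)^2 .
\]
The ideal $(zx+wx^2,\ zy+wxy,\ z^2+wy^2)$ is a $*$-reduction of $I$, and $I$ has analytic spread $3$ modulo $w$. Hence $\ell(I)=\ell^*(I)=3$.

Every $*$-reduction $J$ agrees with $I$ modulo $z$. So $wJ=wI$, and $w^2xy\in\score I$. On the other hand, $z(x,y,z)+w(x^2,y^2)$ is a reduction of $I$, and reducing modulo $z$ shows that it does not contain $w^2xy$. Therefore $\core I\subsetneq\score I$.
\end{exm}

\begin{thebibliography}{FVV}

\bibitem[Ab]{Ab} I. M. Aberbach, \emph{Extension of weakly and strongly F-regular rings by flat maps}, J. Algebra \textbf{241} (2001), 799--807.

\bibitem[Al]{Al} T. M. Ales, \emph{The $*$-core of the graded maximal ideal in a Stanley--Reisner ring}, arXiv:1810.05896.

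\bibitem[BE]{BE} J. P. Brennan and N. Epstein, \emph{Noether normalizations, reductions of ideals, and matroids}, arXiv:1008.0156.

\bibitem[CPU]{CPU} A. Corso, C. Polini and B. Ulrich, \emph{The structure of the core of ideals}, Math. Ann. \textbf{321} (2001), 89--105.

\bibitem[Ep1]{Ep1} N. Epstein, \emph{A tight closure analogue of analytic spread}, Math. Proc. Cambridge Philos. Soc. \textbf{139} (2005), 371--383.

\bibitem[Ep2]{Ep2} N. Epstein, \emph{Reductions and special parts of closures}, arXiv:1002.2703.

\bibitem[FO]{FO} L. Fouli and B. Olberding, \emph{Generators of reductions of ideals in a local Noetherian ring with finite residue field}, arXiv:1708.04770.

\bibitem[FV]{FV} L. Fouli and J. C. Vassilev, \emph{The $cl$-core of an ideal}, arXiv:0810.3033.

\bibitem[FVV]{FVV} L. Fouli, J. C. Vassilev and A. Vraciu, \emph{A formula for the $*$-core of an ideal}, arXiv:0910.4597.

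\bibitem[Ga]{Ga} O. Gabber, \emph{Observations made after the MSRI workshop on homological conjectures}, notes, 2018.

\bibitem[He]{He} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem[HH1]{HH1} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH2]{HH2} M. Hochster and C. Huneke, \emph{F-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HV]{HV} C. Huneke and A. Vraciu, \emph{Special tight closure}, Nagoya Math. J. \textbf{170} (2003), 175--183.

\bibitem[Lo]{Lo} S. Loepp, \emph{Constructing local generic formal fibers}, J. Algebra \textbf{187} (1997), 16--38.

\bibitem[LR]{LR} S. Loepp and C. Rotthaus, \emph{Some results on tight closure and completion}, J. Algebra \textbf{246} (2001), 859--880.

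\bibitem[NR]{NR} D. G. Northcott and D. Rees, \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem[RS]{RS} D. Rees and J. D. Sally, \emph{General elements and joint reductions}, Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem[Sc]{Sc} H. Schoutens, \emph{Non-standard tight closure for affine $\mathbb C$-algebras}, Manuscripta Math. \textbf{111} (2003), 379--412.

\bibitem[Vr]{Vr} A. Vraciu, \emph{Chains and families of tightly closed ideals}, Bull. London Math. Soc. \textbf{38} (2006), 201--208.

\end{thebibliography}

\end{document}
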